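\documentclass[12pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dgend}{dg-End}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
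\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\!c}}
\newcommand{\Dfg}{D^b_{\mathrm{fg}}}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Vpar}{V_{\mathrm{par}}}
\newcommand{\Vtriv}{V_{\mathrm{triv}}}

\title{The Derived Unipotent Category of a Reductive $p$-Adic Group as Perfect Complexes over a dg Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every connected reductive $p$-adic group $G$ and every prime $l\neq p$, we give an explicit strong generator $V$ of the bounded derived category of finitely generated unipotent $l$-modular representations of $G$. This category is therefore equivalent to the perfect complexes over the dg endomorphism algebra of $V$. The generator is compactly induced from Lusztig inductions of trivial representations. Such a result was previously known for $\GL_n$. We also treat the whole depth zero category and integral coefficients, and we determine exactly when induction from parahoric subgroups suffices. The main step is a generation theorem for finite reductive groups that needs no hypothesis on their elementary abelian $l$-subgroups.
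\end{abstract}

\section{Introduction}

Fix a connected reductive group $\bG$ over a non-archimedean local field $F$ whose residue field $\Fq$ has characteristic $p$, and put $G=\bG(F)$. We study smooth representations of $G$ over an algebraically closed field $k$ of prime characteristic $l\neq p$.

Over the complex numbers, the block of the trivial representation is the module category of the Iwahori--Hecke algebra. Over $k$ this fails in general, already for $\GL_n$. For that group, Vign\'eras \cite{Vig03} showed that the unipotent block is a nilpotent thickening of the module category of an affine Schur algebra. Berry \cite{Ber24} then showed, for $\GL_2$ and odd $l$ dividing $q+1$, that the bounded derived category of finitely generated representations in the block is classically generated by
\[
\Vtriv=\bigoplus_J\ind_J^Gk,
\]
where $J$ runs over the standard parahoric subgroups. In \cite{Ber25} she extended this to all $\GL_n$ and all $l\neq p$, which is the strongest result of this kind known to us. Both papers raise the question of other groups. Their proofs use Vign\'eras's theorem and the finite global dimension of the affine Schur algebra, both of which are results about general linear groups.

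We treat all groups. Write $\cB_0(G)$ for the category of depth zero representations and $\cB_1(G)$ for its unipotent direct factor. The latter is the unipotent block for $\GL_n$, and may contain several blocks in general. Two changes to $\Vtriv$ are needed. Harish-Chandra induction in the reductive quotients is replaced by Lusztig induction, and parahoric subgroups are replaced by the full compact stabilisers $G_\sigma$ of facets. Thus we put
\[
V=\bigoplus_\sigma\bigoplus_t\ind_{G_\sigma}^G\cR_t(k).
\]
Here $\sigma$ runs over the facets of the building modulo $G$, and $\cR_t(k)$ runs over the finitely many complexes obtained by Lusztig induction of a trivial representation to the reductive quotient of $G_\sigma$ (Definition~\ref{def:triple}).

\begin{theorem*}[Theorem \ref{thm:main}]
For every $\bG$ and every $l\neq p$, the complex $V$ is a strong generator, and in particular a classical generator, of $\Dfg(\cB_1(G))$. Allowing linear characters in place of trivial representations gives a strong generator of $\Dfg(\cB_0(G))$.
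\end{theorem*}

\begin{corollary*}[Corollary \ref{cor:dg}]
If $V^\bullet$ is a projective resolution of $V$, then $\Dfg(\cB_1(G))\simeq\per(\dgend(V^\bullet))$ as triangulated categories.
\end{corollary*}

The existence of some classical generator can be extracted from \cite{DHKM} and \cite{ELS}. The point of the theorem, as of Berry's, is to identify one. We can also say precisely when her generator works in type A.

\begin{theorem*}[Theorem \ref{thm:parahoric}]
The part of $V$ induced from parahoric subgroups generates $\Dfg(\cB_1(G))$ if and only if every element of order $l$ in $G$ lies in a parahoric subgroup. If $\bG$ is of inner type A, the same condition is necessary and sufficient for $\Vtriv$ to generate.
\end{theorem*}

So $\Vtriv$ is a strong generator for $\GL_m(D)$ and $\SL_m(D)$, for every division algebra $D$ and every $l\ne p$, whereas for $\PGL_n(F)$ it generates exactly when $l\nmid n$. Theorem~\ref{thm:integral} gives a version of our results over a discrete valuation ring.

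The heart of the proof concerns finite groups. Bonnaf\'e and Rouquier \cite{BR} proved that Deligne--Lusztig induction from tori generates the perfect complexes of a finite reductive group. Bonnaf\'e, Dat and Rouquier \cite[Theorem 1.2]{BDR} proved that it generates the bounded derived category if and only if all elementary abelian $l$-subgroups lie in tori. We show that no hypothesis is needed once Levi subgroups are allowed.

\begin{theorem*}[Theorem \ref{thm:finite}]
Let $\Gamma$ be the group of $\Fq$-points of a possibly disconnected reductive group. Then $D^b(k\Gamma)$ is classically generated by Lusztig inductions of linear characters, and its unipotent part by Lusztig inductions of trivial representations.
\end{theorem*}

As in \cite{BDR}, we argue by induction over the $l$-subgroups $Q$, using fixed points on Deligne--Lusztig varieties. To reach those $Q$ that lie in no torus, we multiply the variety by the homogeneous space $\bGam/Q$ of the algebraic group. This creates nothing new in the derived category, but it cuts the stabilisers down to size at most $|Q|$. The device is in the spirit of Quillen's use of homogeneous spaces of unitary groups \cite{Qui}.

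To pass to $G$ we combine the Schneider--Stuhler resolution with a compactness argument of Bondal and Van den Bergh \cite{BvdB} and Rouquier \cite{Rou}. The affine Schur algebra plays no part. We do not generalise Berry's second generator, which comes from Gelfand--Graev representations, and we do not give a presentation of the dg algebra.

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. The finite theorem is proved in Section~\ref{sec:finite}, and Section~\ref{sec:lift} shows how generators pass from the stabilisers of facets to $G$. Section~\ref{sec:main} deduces the main theorem and the equivalence. Section~\ref{sec:refine} deals with parahoric subgroups and with integral coefficients.

\section{Preliminaries}\label{sec:prelim}

Let $\cO$ be a complete discrete valuation ring with residue field $k$, uniformiser $\pi$, and fraction field $K$ of characteristic zero. The letter $\Lambda$ stands for any of $k$, $\cO$ and $K$.

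For an object or set of objects $X$ of a triangulated category, $\gen{X}$ denotes the smallest thick subcategory containing $X$, and we say that $X$ \emph{classically generates} it. Let $\gen{X}_1$ consist of the summands of finite sums of shifts of $X$. Let $\gen{X}_n$ consist of the summands of objects $Y$ lying in a distinguished triangle $Y'\to Y\to Y''$ with $Y'\in\gen{X}_{n-1}$ and $Y''\in\gen{X}_1$. An object $X$ is a \emph{strong generator} if $\gen{X}_n$ is the whole category for some $n$. The Rouquier dimension is then at most $n-1$. If $X\in\gen{Y}_m$, then $\gen{X}_n\subseteq\gen{Y}_{mn}$.

For a finite group $\Gamma$, we write $D^b(\Lambda\Gamma)$ for the bounded derived category of finitely generated modules. Varieties are quasi-projective over $\overline{\mathbb{F}}_q$. If $\Gamma$ acts on a variety $X$, its compactly supported \'etale cohomology is an object $\RG(X,\Lambda)$ of $D^b(\Lambda\Gamma)$. We abbreviate $\RG(X,k)$ to $\RG(X)$. The following properties are standard; see \cite{DL}, \cite{BR} and, for the third, \cite[Theorem 3.2]{Ric}.

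\begin{lemma}\label{lem:etale}
\begin{enumerate}
\item A $\Gamma$-stable closed subvariety and its complement give a distinguished triangle. The functor $\RG$ takes products to tensor products, and $\Gamma\times^N(-)$ to $\Ind_N^\Gamma$.
\item If a finite group $A$ acts freely on $X$ on the right, commuting with $\Gamma$, then $\RG(X,\Lambda)$ is perfect over $\Lambda A$, and $\RG(X/A',\Lambda)\cong\RG(X,\Lambda)\lot_{\Lambda A}\Lambda[A/A']$ for $A'\leq A$. If a normal subgroup $\Delta$ of $\Gamma$ acts freely, then $\RG(\Delta\backslash X)\cong k[\Gamma/\Delta]\lot_{k\Gamma}\RG(X)$.
\item $\RG(X)$ lies in the thick subcategory generated by the modules $k[\Gamma/\Gamma_x]$, where $\Gamma_x$ runs over the stabilisers of points of $X$.
\item A connected algebraic group acting on $X$ acts trivially on each $H^i_c(X,k)$.
\end{enumerate}
\end{lemma}

Now let $\bGam$ be a possibly disconnected reductive group over $\Fq$, with Frobenius $\varphi$ and identity component $\bH$. A plain letter denotes the $\varphi$-fixed points of the corresponding bold one, so $\Gamma=\bGam^\varphi$ and $H=\bH^\varphi$. Let $\bP$ be a parabolic subgroup of $\bH$ with unipotent radical $\bU$ and a $\varphi$-stable Levi complement $\bL$. Put
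\begin{align*}
Y_\bP&=\{g\bU\in\bGam/\bU: g^{-1}\varphi(g)\in\bU\varphi(\bU)\},\\
X_\bP&=\{g\bP\in\bH/\bP: g^{-1}\varphi(g)\in\bP\varphi(\bP)\}.
\end{align*}
The group $\Gamma$ acts on $Y_\bP$ on the left, and $N_\Gamma(\bP,\bL)$ acts freely on the right. When $\bGam=\bH$, the map $Y_\bP\to X_\bP$ is an $L$-torsor. In general $Y_\bP$ is obtained from the variety for $\bH$ by applying $\Gamma\times^H(-)$; see \cite[Sections 2 and 3]{BDR}.

\begin{definition}\label{def:triple}
A \emph{Levi triple} for $\bGam$ is a triple $t=(\bP,\bL,A)$, with $\bP$ and $\bL$ as above and $L\leq A\leq N_\Gamma(\bP,\bL)$, such that $A/L$ is an $l$-group. Write $\Theta(t)$ for the group of characters $A\to k^\times$ that are trivial on $[\bL,\bL]^\varphi$. For $\theta\in\Theta(t)$ put
\[
\cR_t(\theta)=\RG(Y_\bP)\lot_{kA}\theta,\qquad \cR_t(\Lambda)=\RG(Y_\bP/A,\Lambda).
\]
\end{definition}

There are finitely many Levi triples, and $\cR_t(k)$ is $\cR_t(\theta)$ for the trivial $\theta$. We have $Y_\bP/A=\Gamma\times^{HA}X_\bP$. If $\bGam$ is connected then $A=L$, and if moreover $\bP$ is $\varphi$-stable then $\cR_t(k)=k[H/P]$. If $t$ is a triple for an open $\varphi$-stable subgroup $\bGam'$ of $\bGam$, then $\Ind_{\Gamma'}^\Gamma$ takes the complex $\cR_t(\theta)$ for $\bGam'$ to the one for $\bGam$.

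Brou\'e and Michel \cite{BM} attach a central idempotent $e_s^H$ of $\cO H$ to each rational class of semisimple $l'$-elements $s$ of the dual group. These idempotents are orthogonal with sum $1$. The idempotent $e=e_1^H$ is $\Gamma$-invariant. A module over $\Lambda H$ or $\Lambda\Gamma$ is \emph{unipotent} if $e$ acts on it as the identity. A module over $KH$ or $K\Gamma$ is \emph{strictly unipotent} if only unipotent characters of $H$ occur in it.

\begin{theorem}[{\cite[Theorems A and 11.4]{BR}}]\label{thm:BR}
Suppose that $\bGam=\bH$.
\begin{enumerate}
\item The module $kH$ lies in the thick subcategory generated by the $\RG(Y_\bB)$, where $\bB$ runs over the Borel subgroups containing a $\varphi$-stable maximal torus.
\item For $\Lambda=k$ or $\cO$, the functor $\RG(Y_\bP,\Lambda)\lot_{\Lambda L}-$ takes $D^b(\Lambda Le_s^L)$ to $D^b(\Lambda He_s^H)$.
\end{enumerate}
\end{theorem}

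\begin{lemma}\label{lem:series}
The cohomology of $\cR_t(\Lambda)$ is unipotent, and that of $\cR_t(K)$ is strictly unipotent. If $\theta\in\Theta(t)$ is nontrivial, then $e\cR_t(\theta)=0$.
\end{lemma}

\begin{proof}
The restriction of each complex to $H$ is a sum of $\Gamma$-conjugates of the corresponding complex for $(\bP,\bL,L)$. Also $\theta|_L\neq1$ if $\theta\ne1$, because $k^\times$ has no $l$-torsion. So we may assume $\bGam=\bH$. A character of $L/[\bL,\bL]^\varphi$ lies in the Lusztig series of a central element of the dual of $\bL$, of the same order as the character \cite[Proposition 13.30]{DM}. The claims over $k$ and $\cO$ now follow from Theorem~\ref{thm:BR}(2).

The preimage of $X_\bP$ in the flag variety of $\bH$ is a flag bundle over $X_\bP$, so its cohomology over $K$ contains $H_c^*(X_\bP,K)$. This preimage is a union of varieties $X(w)$, in whose cohomology only unipotent characters occur \cite{DL}.
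\end{proof}

We turn to $G$. Let $G^1$ be the subgroup generated by the compact subgroups, and let $G^0\leq G^1$ be the kernel of the Kottwitz homomorphism. For a facet $\sigma$ of the reduced building, let $G_\sigma$ be its stabiliser in $G^1$, which is compact and open. The parahoric subgroup of $\sigma$ is $J_\sigma=G_\sigma\cap G^0$, with pro-$p$ radical $J_\sigma^+$. The quotients
\[
\Gamma_\sigma=G_\sigma/J_\sigma^+,\qquad H_\sigma=J_\sigma/J_\sigma^+
\]
are the $\Fq$-points of a reductive group $\bGam_\sigma$ and of its identity component $\bH_\sigma$. The group $\bGam_\sigma$ comes from the special fibre of the smooth model of the stabiliser of the barycentre of $\sigma$. For these facts see \cite{KP}.

Write $e_\sigma$ for the unipotent idempotent of $H_\sigma$, and $\I_\sigma$ for the exact functor that inflates from $\Gamma_\sigma$ to $G_\sigma$ and then induces compactly to $G$. Fix a set $\Sigma$ of representatives of the finitely many $G$-orbits of facets, and let $d$ be the $F$-rank of $\bG$.

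Let $\Mod_\Lambda(G)$ be the category of smooth representations. It is generated by the finitely generated projectives $\ind_U^G\Lambda$, for $U$ an open pro-$p$ subgroup.

\begin{theorem}[{\cite{DHKM}, \cite[Theorem 1.3]{Dat}}]\label{thm:noeth}
Every finitely generated object of $\Mod_\Lambda(G)$ is noetherian.
\end{theorem}

Hence bounded complexes of finitely generated representations form a thick subcategory $\Dfg(\Mod_\Lambda(G))$ of the derived category. Each of its objects has a bounded above resolution by finitely generated projectives. We use the same notation for direct factors of $\Mod_\Lambda(G)$.

For $m\geq0$, let $U_\sigma^{(m)}$ be the open normal pro-$p$ subgroup of $G_\sigma$ defined in \cite{SS}. These groups form a basis of neighbourhoods of $1$, and $U_\sigma^{(0)}=J_\sigma^+$. A representation $M$ has \emph{level at most $m$} if it is the sum of the spaces $M^{U_x^{(m)}}$ over all vertices $x$.

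\begin{theorem}[{\cite{SS}, \cite[Theorem 2.4]{MS}}]\label{thm:SS}
If $M$ has level at most $m$, then the complex $C_*(M)$ of oriented chains on the reduced building, with coefficients $\sigma\mapsto M^{U_\sigma^{(m)}}$, is a resolution of $M$ in $\Mod_\Lambda(G)$.
\end{theorem}

The representations of level zero form a direct factor $\cB_0(G,\Lambda)$ of $\Mod_\Lambda(G)$ \cite[Appendix]{Dat}. Call such an $M$ \emph{unipotent}, or \emph{strictly unipotent}, if every $H_\sigma$-module $M^{J_\sigma^+}$ is so. Write $\cB_1(G,\Lambda)$ for the category of unipotent representations. We omit $\Lambda$ when it is $k$. The next lemma is known (see \cite{Lan}), and we recall its proof.

\begin{lemma}\label{lem:factor}
The functor $\I_\sigma$ preserves unipotence and strict unipotence, and $\cB_1(G,\Lambda)$ is a direct factor of $\Mod_\Lambda(G)$.
\end{lemma}

\begin{proof}
For facets $\tau$ and $\sigma'$, the group $J_\tau\cap G_{\sigma'}=J_\tau\cap J_{\sigma'}$ maps onto parabolic subgroups of $H_\tau$ and of $H_{\sigma'}$ that have a common Levi quotient. By Mackey's formula, $(\I_\sigma W)^{J_\tau^+}$ is therefore a sum of Harish-Chandra inductions of Harish-Chandra restrictions of conjugates of $W|_{H_\sigma}$. These operations preserve unipotence, strict unipotence, and the property of being killed by the unipotent idempotent. This proves the first claim.

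It also shows that there are no nonzero maps in either direction between
\[
\bigoplus_{\sigma\in\Sigma}\I_\sigma(\Lambda\Gamma_\sigma e_\sigma)\qquad\text{and}\qquad\bigoplus_{\sigma\in\Sigma}\I_\sigma(\Lambda\Gamma_\sigma(1-e_\sigma)).
\]
The sum of these two is a progenerator of $\cB_0(G,\Lambda)$, which therefore splits as a product. The first factor is $\cB_1(G,\Lambda)$.
\end{proof}

For $\GL_n$, the category $\cB_1(G)$ is the block of the trivial representation \cite{Vig03}.

\section{Generators for Finite Reductive Groups}\label{sec:finite}

We keep the notation $\bGam$, $\bH$, $\varphi$. Our first lemma is a well-known consequence of a theorem of Steinberg.

\begin{lemma}\label{lem:components}
Let $Q$ be a finite $l$-group of automorphisms of a connected reductive group $\bM$. Then $(\bM^Q)^\circ$ is reductive and $\bM^Q/(\bM^Q)^\circ$ is an $l$-group.
\end{lemma}

\begin{proof}
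First let $Q$ have order $l$. The action lifts to $\widetilde\bM=\bM_{\mathrm{sc}}\times Z(\bM)^\circ$, which surjects onto $\bM$ with finite central kernel $Z$. The cokernel of $\widetilde\bM^Q\to\bM^Q$ embeds in the finite $l$-group $H^1(Q,Z)$. The group $\bM_{\mathrm{sc}}^Q$ is connected and reductive by \cite[Theorem 8.1]{Ste}. The $l$th power of a fixed point in the torus $Z(\bM)^\circ$ is its norm, and the image of the norm is a connected group of fixed points. This proves the lemma when $|Q|=l$.

In general, choose $Q_1$ normal of index $l$ in $Q$, and put $\bM_1=(\bM^{Q_1})^\circ$. The quotient $\bM^Q/\bM_1^{Q}$ embeds in $\bM^{Q_1}/\bM_1$. We conclude by induction, applying the first case to the action of $Q/Q_1$ on $\bM_1$.
\end{proof}

For the next two lemmas, let $Q$ be an $l$-subgroup of $\Gamma$ and assume that $\bGam=\bH Q$. Put $\bC=(\bH^Q)^\circ$. Choose a $\varphi$-stable maximal torus $\bS$ of $\bC$ and a Borel subgroup $\bB$ of $\bC$ containing it. Let $Y_\bB$ and $X_\bB$ be the corresponding varieties for the connected reductive group $\bC$, and let $S_l$ be the Sylow $l$-subgroup of $S$.

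Choose a cocharacter $\mu$ of $\bS$ that is positive on the roots of $\bB$ and is not orthogonal to any nonzero weight of $\bS$ on $\Lie\bH$. Let $\bP$ be the parabolic subgroup of $\bH$ defined by the nonnegative weights of $\mu$, and let $\bU$ be its unipotent radical. The centraliser $\bL$ of $\mu$ is a Levi complement in $\bP$. It is also the centraliser of $\bS$, so it is $\varphi$-stable. We have
\[
\bP\cap\bC=\bB,\qquad \bL\cap\bC=\bS,
\]
and $\bU$ contains the unipotent radical of $\bB$. Since $Q$ fixes $\mu$, it normalises $\bP$ and $\bL$. Hence $t=(\bP,\bL,A)$ is a Levi triple for $A=LQ$.

Let $A_0$ be the intersection of the kernels of the characters in $\Theta(t)$. Then $A/A_0$ is an abelian $l'$-group with character group $\Theta(t)$, and $Q\leq A_0$.

\begin{lemma}\label{lem:extend}
Every character $S\to k^\times$ extends to an element of $\Theta(t)$. Consequently $S\cap A_0=S_l$.
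\end{lemma}

\begin{proof}
The identity component of $[\bL,\bL]^Q$ lies in $\bL\cap\bC=\bS$, which is central in $\bL$. So $[\bL,\bL]^Q$ is finite, and it is an $l$-group by Lemma~\ref{lem:components}. It contains $S\cap[\bL,\bL]$. A character $\theta_0$ of $S$ is therefore trivial on $S\cap[\bL,\bL]$, and extends to a character $\theta_1$ of $L/[\bL,\bL]^\varphi$.

The product of the conjugates of $\theta_1$ by the elements of $Q$ is $Q$-invariant and restricts to $\theta_0^{|Q|}$. The character groups involved have order prime to $l$, so this product has a unique $|Q|$th root $\theta_2$. The character $\theta_2$ is $Q$-invariant, extends $\theta_0$, and is trivial on the $l$-group $L\cap Q$. Thus $xu\mapsto\theta_2(x)$, for $x\in L$ and $u\in Q$, is the required element of $\Theta(t)$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $X=Y_\bP/A_0$. Then $X^Q$ has an open and closed $CQ$-stable subvariety $X_0$ which, as a $C$-variety, is a nonempty disjoint union of copies of $Y_\bB/S_l$.
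\end{lemma}

\begin{proof}
Since $\bGam=\bH A$, there is a $\Gamma$-equivariant $A/A_0$-torsor $\rho:X\to X_\bP$. Here $Q$ acts on $X_\bP\subseteq\bH/\bP$ by conjugation.

As $|Q|$ is prime to $p$, we have $(\Lie\bH)^Q=\Lie\bC$ \cite[Proposition A.8.10]{CGP}, and taking $Q$-invariants is exact. So the tangent space to $(\bH/\bP)^Q$ at the base point is $\Lie\bC/\Lie\bB$. The orbit $\bC/\bB$ is therefore open in $(\bH/\bP)^Q$. It is also closed, being projective.

We claim that $X_\bP\cap\bC/\bB=X_\bB$. The inclusion of $X_\bB$ in the left side is clear. Conversely, let $c\in\bC$ satisfy $c^{-1}\varphi(c)\in\bP\varphi(\bP)$. The Bruhat decomposition of $\bC$ gives $n\in N_\bC(\bS)$ with $c^{-1}\varphi(c)\in\bB n\varphi(\bB)$. Then $n$ lies in $\bP\varphi(\bP)$ and normalises $\bL$. Choose $x\in\bL$ such that $xn$ normalises a maximal torus of $\bL$. The parabolic subgroups $\bP$ and $\varphi(\bP)$ have the common Levi complement $\bL$, so $\bP\backslash\bH/\varphi(\bP)$ is in bijection with $W_\bL\backslash W_\bH/W_\bL$, the Weyl groups being taken for that torus. Hence $xn\in\bL$. Thus $n\in\bL\cap\bC=\bS$, and the claim follows.

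Put $X_0=\rho^{-1}(X_\bB)$. The inclusion $\bC\subseteq\bGam$ gives a $C$-equivariant map $Y_\bB\to X_0$ over $X_\bB$, compatible with $S\to A/A_0$. A morphism of torsors is an isomorphism, so $X_0\cong Y_\bB\times^S(A/A_0)$. By Lemma~\ref{lem:extend}, this is a disjoint union of copies of $Y_\bB/S_l$.

Every point of $X_0$ has the form $c\bU aA_0$ with $c\in\bC$ and $a\in A$. Such a point is fixed by $Q$, since $Q$ centralises $c$, normalises $\bU$, and lies in the normal subgroup $A_0$ of $A$. Finally, $\rho$ maps $X^Q$ into $(\bH/\bP)^Q$, and $X_0$ is the preimage of the open and closed subvariety $\bC/\bB$.
\end{proof}

We now let $\bGam$ be arbitrary again.

\begin{theorem}\label{thm:finite}
The complexes $\cR_t(\theta)$, for $t$ a Levi triple and $\theta\in\Theta(t)$, classically generate $D^b(k\Gamma)$. The complexes $\cR_t(k)$ classically generate $D^b(k\Gamma e)$.
\end{theorem}

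\begin{proof}
The second claim follows from the first on multiplying by $e$ and using Lemma~\ref{lem:series}. Let $\cT$ be the thick subcategory generated by the $\cR_t(\theta)$. We prove that
\begin{equation}\label{eq:claim}
k[\Gamma/Q]\in\cT\quad\text{for every $l$-subgroup $Q$ of $\Gamma$.}
\end{equation}
This suffices. Indeed, if $Q$ is a Sylow $l$-subgroup, then any finitely generated module $M$ is a summand of $\Ind_Q^\Gamma(M|_Q)$, which is an iterated extension of copies of $k[\Gamma/Q]$.

We prove \eqref{eq:claim} by induction on $|Q|$, for all $\bGam$ at once. Induction from $HQ$ to $\Gamma$ takes generators to generators, so we may assume that $\bGam=\bH Q$. Use the notation of the last two lemmas, for an arbitrary choice of $(\bS,\bB)$, and put $N=CQ$.

\medskip\noindent\emph{Step 1.} Since $k[A/A_0]=\bigoplus_{\theta\in\Theta(t)}\theta$, Lemma~\ref{lem:etale}(2) gives $\RG(X)\in\cT$. Consider the variety $Z=\bGam/Q$. By Lemma~\ref{lem:etale}(4), $\Gamma$ acts on each $H^i_c(Z,k)$ through the $l$-group $\Gamma/H$. All composition factors of these modules are therefore trivial, and $\RG(Z)\in\gen{k}$. For the diagonal action we obtain
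\[
\RG(X\times Z)\cong\RG(X)\otimes_k\RG(Z)\in\gen{\RG(X)}\subseteq\cT.
\]

\noindent\emph{Step 2.} The stabiliser in $\Gamma$ of a point of $X\times Z$ is contained in a $\bGam$-conjugate of $Q$. Let $W$ be the set of points whose stabiliser has order exactly $|Q|$. It is the disjoint union of the closed subvarieties $(X\times Z)^{Q'}$, where $Q'$ runs over the subgroups of $\Gamma$ of order $|Q|$. On the complement of $W$, all stabilisers are $l$-groups of smaller order. By Lemma~\ref{lem:etale}(3) and the inductive hypothesis, the cohomology complex of this complement lies in $\cT$. (For $Q=1$ the complement is empty.) Hence $\RG(W)\in\cT$.

\medskip\noindent\emph{Step 3.} We have $Z^Q=N_{\bGam}(Q)/Q$ and $N_{\bGam}(Q)^\circ=\bC$. So $Z_0=\bC Q/Q$ is a connected component of $Z^Q$. By Lemma~\ref{lem:fixed}, $W_0=X_0\times Z_0$ is an $N$-stable open and closed subvariety of $W$. If $\gamma\in\Gamma$ and $\gamma W_0$ meets $W_0$, then $\gamma Z_0$ meets $Z_0$, so $\gamma\in\bC Q\cap\Gamma=N$. Thus $\Gamma\times^NW_0$ is open and closed in $W$, and $\Ind_N^\Gamma\RG(W_0)$ is a summand of $\RG(W)$.

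Put $\Delta=C\cap Q$. This is a central $l$-subgroup of $\bC$, so $\Delta\leq S_l$. The group $N$ acts on both $X_0$ and $Z_0$ through $N/Q=C/\Delta$. Define a triangulated functor
\[
\Phi:D^b(k[C/\Delta])\to D^b(k\Gamma),\qquad \Phi(M)=\Ind_N^\Gamma\bigl(M\otimes_k\RG(Z_0)\bigr),
\]
where the tensor product is inflated to $N$. It does not depend on $(\bS,\bB)$. We have just shown that $\Phi(\RG(X_0))\in\cT$. By Lemma~\ref{lem:fixed}, it follows that $\Phi(\RG(Y_\bB/S_l))\in\cT$.

\medskip\noindent\emph{Step 4.} The $S/\Delta$-module $k[S/\Delta]$ is an iterated extension of copies of $k[S/S_l]$. Applying Lemma~\ref{lem:etale}(2) to the $C/\Delta$-variety $Y_\bB/\Delta$, we see that $\RG(Y_\bB/\Delta)$ lies in the thick subcategory of $D^b(k[C/\Delta])$ generated by $\RG(Y_\bB/S_l)$. Therefore $\Phi(\RG(Y_\bB/\Delta))\in\cT$ for every choice of $(\bS,\bB)$.

By Theorem~\ref{thm:BR}(1) for $\bC$, the module $kC$ lies in the thick subcategory generated by the $\RG(Y_\bB)$. The left and right actions of $\Delta$ on $Y_\bB$ agree and are free. So the functor $k[C/\Delta]\lot_{kC}-$ takes $\RG(Y_\bB)$ to $\RG(Y_\bB/\Delta)$, and $k[C/\Delta]$ lies in the thick subcategory generated by the latter complexes. Hence $\Phi(k[C/\Delta])\in\cT$.

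The complex $k[C/\Delta]\otimes_k\RG(Z_0)$ has free cohomology over $k[C/\Delta]$, and it is nonzero because $Z_0$ is nonempty. It is thus a nonzero sum of shifts of $k[C/\Delta]=k[N/Q]$. So $\Phi(k[C/\Delta])$ is a nonzero sum of shifts of $k[\Gamma/Q]$. This proves \eqref{eq:claim}.
\end{proof}

In type A, Harish-Chandra induction is enough. For $\GL_n$ this is proved in \cite[Section 3]{Ber25}, and we borrow the induction on the dominance order from there.

\begin{proposition}\label{prop:typeA}
Suppose that $\bH_{\mathrm{ad}}$ is a product of Weil restrictions of groups $\PGL_r$. Then the modules $k[H/P]$, for $\bP$ a $\varphi$-stable parabolic subgroup, classically generate $D^b(kHe)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:finite} for $\bH$, it is enough to show that these modules generate each $\RG(X_{\bP'})$. Let $\widehat\bH$ be the product of Weil restrictions of groups $\GL_r$ with adjoint group $\bH_{\mathrm{ad}}$. The varieties $X_{\bP'}$ and the sets $H/P$ depend only on $\bH_{\mathrm{ad}}$, and $\widehat H\to H_{\mathrm{ad}}$ is surjective. By Lemma~\ref{lem:series} for $\widehat\bH$, every composition factor of $H^*_c(X_{\bP'},k)$ over $H_{\mathrm{ad}}$ inflates to a simple unipotent $\widehat H$-module.

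The simple unipotent $\widehat H$-modules are the modules $D(\lambda)$ of \cite{Jam}, indexed by tuples of partitions. The permutation module on flags of type $\lambda$ has $D(\lambda)$ as a composition factor exactly once, and its other factors are $D(\nu)$ with $\nu$ strictly dominating $\lambda$ \cite[Theorems 7.19 and 8.1]{Jam}. By descending induction on $\lambda$, every $D(\lambda)$ lies in the thick subcategory of $D^b(kH_{\mathrm{ad}})$ generated by these permutation modules. Hence so does $\RG(X_{\bP'})$. Now restrict to $H$.
\end{proof}

\section{From the Building to the $p$-adic Group}\label{sec:lift}

In this section $\Lambda$ is $k$ or $K$. The terms of the Schneider--Stuhler resolution are usually not finitely generated, so we first need a way to remove infinite direct sums.

Let $\cS$ be a finite set of finitely generated representations of $G$. In $D^b(\Mod_\Lambda(G))$, let $[\cS]_1$ be the class of finite sums of shifts of arbitrary direct sums of members of $\cS$. Let $[\cS]_n$ be the class of objects $X$ lying in a distinguished triangle $X'\to X\to X''$ with $X'\in[\cS]_{n-1}$ and $X''\in[\cS]_1$. By the octahedral axiom, an extension of objects of $[\cS]_a$ and $[\cS]_b$ lies in $[\cS]_{a+b}$. The following argument is that of \cite[Proposition 2.2.4]{BvdB} and \cite{Rou}.

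\begin{lemma}\label{lem:compact}
If $M\in\Dfg(\Mod_\Lambda(G))$ lies in $[\cS]_n$, then $M\in\gen{\cS}_n$.
\end{lemma}

\begin{proof}
We show that every map $f:M\to X$, with $M\in\Dfg(\Mod_\Lambda(G))$ and $X\in[\cS]_n$, factors through an object of $\gen{\cS}_n$. The lemma is the case where $f$ is the identity. For $n=1$, resolve $M$ by finitely generated projectives. Only finitely many terms of the resolution map nontrivially to $X$, so $f$ factors through a finite subsum.

For $n>1$, take a triangle $X'\to X\to X''$ as above, and factor $M\to X''$ through some $E''\in\gen{\cS}_1$. Complete $M\to E''$ to a triangle $M'\to M\to E''$, and extend $f$ to a map of triangles. By induction, $M'\to X'$ factors through some $E'\in\gen{\cS}_{n-1}$. The composite $E''\to M'[1]\to E'[1]$ defines a triangle $E'\to E\to E''$. We obtain maps of triangles
\[
(M'\to M\to E'')\longrightarrow(E'\to E\to E'')\longrightarrow(X'\to X\to X''),
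\]
with middle components $u$ and $v$, say. The composite of $f-vu$ with $X\to X''$ is zero. So $f-vu$ factors through $X'$, and by induction through some $E_1\in\gen{\cS}_{n-1}$. Hence $f$ factors through $E\oplus E_1\in\gen{\cS}_n$.
\end{proof}

Fix $m\geq0$ and write $U_\sigma=U_\sigma^{(m)}$. Let $\varepsilon_\sigma$ be the character by which $G_\sigma$ acts on the orientations of $\sigma$. It is trivial on $J_\sigma$. Let $c$ be the largest Loewy length of the algebras $\Lambda[G_\sigma/U_\sigma]$.

\begin{theorem}\label{thm:descent}
For each $\sigma\in\Sigma$, let $\cS_\sigma$ be a set of isomorphism classes of simple $\Lambda[G_\sigma/U_\sigma]$-modules that is stable under twisting by $\varepsilon_\sigma$. Put
\[
\cS=\{\ind_{G_\sigma}^GS:\sigma\in\Sigma,\ S\in\cS_\sigma\}.
\]
Let $M$ be a bounded complex of finitely generated representations of level at most $m$. Suppose that all simple subquotients of the $(M^i)^{U_\sigma}$ lie in $\cS_\sigma$, for all $i$ and $\sigma\in\Sigma$. Then $M\in\gen{\cS}_{(d+1)c}$.
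\end{theorem}

\begin{proof}
The group $G/G^1$ is free abelian, say of rank $z$, and the reduced building has dimension $d-z$. The Koszul complex is a resolution of the trivial module, of length $z$, by finite free $\Lambda[G/G^1]$-modules. Tensor it over $\Lambda$ with the resolution of Theorem~\ref{thm:SS}. For each representation $N$ of level at most $m$, this gives a resolution of length at most $d$, functorial in $N$. Its terms are finite sums of the representations
\[
C_j(N)\otimes_\Lambda\Lambda[G/G^1]\cong\ind_{G^1}^GC_j(N)\cong\bigoplus_\sigma\ind_{G_\sigma}^G(N^{U_\sigma}\otimes\varepsilon_\sigma).
\]
The last sum runs over the finitely many $G^1$-orbits of $j$-dimensional facets. Facets that are conjugate under $G$ give naturally isomorphic summands, so we may take each $\sigma$ in $\Sigma$, with multiplicities.

Apply this to the terms of $M$ and take the total complex. We obtain a complex quasi-isomorphic to $M$ with a filtration of length $d+1$. The graded pieces are shifts of finite sums of the complexes $\ind_{G_\sigma}^G(M^{U_\sigma}\otimes\varepsilon_\sigma)$.

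Filter $M^{U_\sigma}\otimes\varepsilon_\sigma$ by the powers of the radical of $\Lambda[G_\sigma/U_\sigma]$. There are at most $c$ nonzero graded pieces. Each is a bounded complex of semisimple modules, and so is isomorphic in the derived category to the sum of its shifted cohomology modules. These are direct sums of members of $\cS_\sigma$. Compact induction is exact and preserves direct sums, so $\ind_{G_\sigma}^G(M^{U_\sigma}\otimes\varepsilon_\sigma)\in[\cS]_c$. Hence $M\in[\cS]_{(d+1)c}$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\section{The Generator and its dg Algebra}\label{sec:main}

\begin{definition}\label{def:V}
With $t$ running over the Levi triples for $\bGam_\sigma$, put
\[
V=\bigoplus_{\sigma\in\Sigma}\bigoplus_t\I_\sigma\cR_t(k),\qquad
V_0=\bigoplus_{\sigma\in\Sigma}\bigoplus_t\bigoplus_{\theta\in\Theta(t)}\I_\sigma\cR_t(\theta).
\]
\end{definition}

\begin{theorem}\label{thm:main}
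The complex $V$ is a strong generator of $\Dfg(\cB_1(G))$, and $V_0$ is a strong generator of $\Dfg(\cB_0(G))$. Both categories have Rouquier dimension less than $(d+1)c$, where $c$ is the largest Loewy length of the algebras $k\Gamma_\sigma$.
\end{theorem}

\begin{proof}
The sums are finite, and $\I_\sigma$ preserves finite generation. So $V_0\in\Dfg(\cB_0(G))$, and $V\in\Dfg(\cB_1(G))$ by Lemmas~\ref{lem:series} and~\ref{lem:factor}.

Take $m=0$ in Theorem~\ref{thm:descent}, and let $\cS_\sigma$ consist of the simple unipotent $k\Gamma_\sigma$-modules. This set is stable under twisting by $\varepsilon_\sigma$, which is trivial on $H_\sigma$. We get
\[
\Dfg(\cB_1(G))=\gen{\cS}_{(d+1)c},
\]
which gives the bound on the dimension. By Theorem~\ref{thm:finite} and the exactness of $\I_\sigma$, every member of $\cS$ lies in $\gen{V}$. As $\cS$ is finite, it lies in $\gen{V}_r$ for some $r$. Thus $\Dfg(\cB_1(G))=\gen{V}_{(d+1)cr}$.

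For $V_0$, argue in the same way with $\cS_\sigma$ the set of all simple $k\Gamma_\sigma$-modules.
\end{proof}

For a complex $M^\bullet$, write $\dgend(M^\bullet)$ for its dg algebra of graded endomorphisms. For a dg algebra $B$, write $\per(B)$ for the thick subcategory generated by $B$ in the derived category of right dg modules.

\begin{corollary}\label{cor:dg}
Let $V^\bullet$ and $V_0^\bullet$ be projective resolutions of $V$ and $V_0$. There are triangulated equivalences
\[
\Dfg(\cB_1(G))\simeq\per(\dgend(V^\bullet)),\qquad \Dfg(\cB_0(G))\simeq\per(\dgend(V_0^\bullet)).
\]
\end{corollary}

\begin{proof}
We follow \cite{Ber24}. The functor $\mathrm{RHom}(V^\bullet,-)$ sends $V$ to $\dgend(V^\bullet)$ and is fully faithful on the shifts of $V$. It is therefore fully faithful on $\gen{V}$, and every perfect complex is a summand of an object in its image. The category $\gen{V}=\Dfg(\cB_1(G))$ is thick in $D(\Mod_k(G))$, which has coproducts, so it is idempotent complete. Hence the functor is an equivalence onto $\per(\dgend(V^\bullet))$; compare \cite[Theorem 3.8]{Kel}. The proof for $V_0$ is the same.
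\end{proof}

The statement for $V_0$ also has consequences in positive depth. Suppose that $\bG$ is tamely ramified, and that $p$ is odd and does not divide the order of the absolute Weyl group. The preprint \cite{DF} shows that $\Mod_k(G)$ is then a product of categories, each equivalent to $\cB_0(G')$ for a twisted Levi subgroup $G'$. Granting this, Theorem~\ref{thm:main} and Corollary~\ref{cor:dg} for the groups $G'$ describe every factor. We make no other use of \cite{DF}.

\section{Parahoric and Integral Generators}\label{sec:refine}

Let $\Vpar$ be the part of $V$ indexed by the triples with $A=L$. Its summands are the complexes $\ind_{J_\sigma}^G\RG(X_\bP)$. Taking $\bP=\bH_\sigma$, we see that it has as a summand
\[
\Vtriv=\bigoplus_{\sigma\in\Sigma}\ind_{J_\sigma}^Gk.
\]
Up to multiplicities, this is the representation of the introduction. We say that $\bG$ is of \emph{inner type A} if $\bG_{\mathrm{ad}}$ is a product of Weil restrictions of inner forms of groups $\PGL_n$. In that case every $\bH_\sigma$ satisfies the hypothesis of Proposition~\ref{prop:typeA}.

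\begin{theorem}\label{thm:parahoric}
The following are equivalent.
\begin{enumerate}
\item Every element of order $l$ in $G$ lies in a parahoric subgroup.
\item $\Vpar$ is a strong generator of $\Dfg(\cB_1(G))$.
\item $\Vpar$ is a classical generator of $\Dfg(\cB_1(G))$.
\end{enumerate}
If $\bG$ is of inner type A, the same holds with $\Vtriv$ in place of $\Vpar$.
\end{theorem}

\begin{proof}
Assume (1), and let $E$ be an elementary abelian $l$-subgroup of $\Gamma_\sigma$. As $J_\sigma^+$ is pro-$p$, the Schur--Zassenhaus theorem lifts $E$ to a subgroup of $G_\sigma$. By (1) the lift lies in $G^0$, so $E\leq H_\sigma$.

Carlson's theorem \cite[Theorem 2.1]{Car} says that the trivial $k\Gamma_\sigma$-module is a summand of a finitely generated module filtered by modules induced from such subgroups $E$. Tensor with a simple unipotent module $S$ and multiply by $e_\sigma$. This shows that $S$ lies in the thick subcategory generated by the modules $\Ind_{H_\sigma}^{\Gamma_\sigma}W$, with $W$ finitely generated and unipotent. By Theorem~\ref{thm:finite} for the connected group $\bH_\sigma$, we get $\I_\sigma S\in\gen{\Vpar}$. The proof of Theorem~\ref{thm:main} now gives (2), and (2) implies (3).

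Suppose that (1) fails, and let $C$ be a subgroup of order $l$ contained in no parahoric subgroup. Then $C$ acts freely on each $G/J_\sigma$, so every representation compactly induced from $J_\sigma$ is free over $kC$. The objects $M$ with $H^i(C,M)=0$ for all large $i$ form a thick subcategory. It contains $\Vpar$ but not the trivial representation, which is finitely generated and unipotent. So (3) fails.

Finally, let $\bG$ be of inner type A. The preimage in $J_\sigma$ of a parabolic subgroup of $H_\sigma$ is a parahoric subgroup. Proposition~\ref{prop:typeA} therefore gives $\gen{\Vpar}=\gen{\Vtriv}$.
\end{proof}

Condition (1) holds whenever $G^1/G^0$ has order prime to $l$. This covers $\GL_m(D)$ and $\SL_m(D)$ for all $l\neq p$, and $\PGL_n(F)$ for $l\nmid n$. For $\GL_n(F)$ we recover the theorem of \cite{Ber24,Ber25} on $\Vtriv$, now with strong generation. Suppose instead that $l\mid n$, and choose $\Pi\in\GL_n(F)$ with $\Pi^n$ a uniformiser of $F$. The image of $\Pi^{n/l}$ in $\PGL_n(F)$ has order $l$ and lies outside $G^0$, so (1) fails.

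Outside type A, Lusztig induction is needed even when (1) holds. Take $G=\mathrm{Sp}_4(F)$ and $l\nmid|\mathrm{Sp}_4(\Fq)|$. Then $\Vtriv$ is projective, and it has no nonzero map to the compact induction of the cuspidal unipotent representation of $\mathrm{Sp}_4(\Fq)$. So it does not generate.

We end with coefficients in $\cO$. Put
\[
V_\cO=\bigoplus_{\sigma\in\Sigma}\bigoplus_t\I_\sigma\cR_t(\cO),\qquad P_\cO=\bigoplus_{\sigma\in\Sigma}\I_\sigma(\cO\Gamma_\sigma e_\sigma).
\]
Both lie in $\Dfg(\cB_1(G,\cO))$, by Lemmas~\ref{lem:series} and~\ref{lem:factor}.

\begin{theorem}\label{thm:integral}
\begin{enumerate}
\item $V_\cO\oplus P_\cO$ classically generates $\Dfg(\cB_1(G,\cO))$.
\item An object $M$ of $\Dfg(\cB_1(G,\cO))$ lies in $\gen{V_\cO}$ if and only if $K\otimes_\cO M$ has strictly unipotent cohomology.
\end{enumerate}
If $\bG$ is of inner type A and satisfies condition (1) of Theorem~\ref{thm:parahoric}, then both claims hold with $\bigoplus_{\sigma\in\Sigma}\ind_{J_\sigma}^G\cO$ in place of $V_\cO$.
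\end{theorem}

\begin{proof}
Let $X$ be $V_\cO$ or $V_\cO\oplus P_\cO$. The cone of $\pi$ on $V_\cO$ is $V$, viewed as a complex over $\cO$. By Theorem~\ref{thm:main}, $\gen{X}$ thus contains every finitely generated unipotent representation killed by $\pi$. Hence it contains every object of $\Dfg(\cB_1(G,\cO))$ whose cohomology is killed by a power of $\pi$.

We claim that $M\in\gen{X}$ whenever $K\otimes M\in\gen{K\otimes X}$. Resolving by finitely generated projectives shows that
\[
\Hom(K\otimes M_1,K\otimes M_2)=K\otimes\Hom(M_1,M_2)
\]
for all $M_1,M_2\in\Dfg(\cB_1(G,\cO))$. So every object built from $K\otimes X$ by shifts and cones is of the form $K\otimes N$ with $N\in\gen{X}$, and $K\otimes M$ is a summand of one of these. Clearing denominators, we find $f:M\to N$ and $g:N\to M$ with $gf=\pi^a$ for some $a$. Let $\delta:M\to\cone(g)$ be the canonical map. Then $\delta\circ\pi^a=0$ and $\cone(\delta)\cong N[1]$, so the octahedral axiom gives a distinguished triangle
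\[
\cone(\pi^a:M\to M)\to\cone(g)\oplus M[1]\to N[1].
\]
The outer terms lie in $\gen{X}$, and hence so does $M$. This proves the claim.

Now apply Theorem~\ref{thm:descent}, over $K$ and with $m=0$, to the cohomology of $K\otimes M$. For (1), let $\cS_\sigma$ consist of the simple unipotent $K\Gamma_\sigma$-modules, which are the summands of $K\Gamma_\sigma e_\sigma$. For (2), let $\cS_\sigma$ consist of the strictly unipotent ones. By the definition of unipotent characters, each of these is a summand of a shift of some $\cR_t(K)$ with $\bL$ a torus and $A=L$. In both cases $K\otimes M\in\gen{K\otimes X}$, so $M\in\gen{X}$. The converse in (2) holds because strict unipotence of the cohomology defines a thick subcategory, and this contains $K\otimes V_\cO$ by Lemmas~\ref{lem:series} and~\ref{lem:factor}.

For the last assertion, use Theorem~\ref{thm:parahoric} in place of Theorem~\ref{thm:main}. In the final step, use that every unipotent character of $H_\sigma$ then occurs in the permutation representation on its Borel subgroups.
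\end{proof}

\end{document}
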